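\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Higher-order Genera of Genus One Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{main}}
\newtheorem*{maincor}{Corollary~\ref{lowerorder}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\del}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bl}{B\ell}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{abstract}
Horn proved that every level of the Grope filtration contains knots of bounded slice genus and arbitrarily large higher-order genus, and that these knots have infinite order modulo the next term of the solvable filtration. We give a short proof, with examples of Seifert genus one. The Gropes are built by repeating one tubing move. The only linking form needed for the lower bound is the classical Blanchfield form.
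\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{slice} if it is the boundary of a locally flat disc in $D^4$. Under connected sum, knots modulo slice knots form the \emph{knot concordance group}. Cochran, Orr and Teichner~\cite{COT03} organized this group by two descending sequences of subgroups. A knot lies in $\G_h$ if it bounds a Grope of height $h$, which is a tower of embedded surfaces approximating a slice disc. It lies in $\F_h$ if its zero surgery bounds a $4$-manifold that resembles a slice disc exterior down to depth $h$ in the derived series. They showed that $\G_{n+2}\subset\F_n$.

Horn~\cite{Hor11} defined the \emph{$n^{\textrm{th}}$-order genus} $g_n(K)$ of $K\in\G_{n+2}$ as the least genus of the bottom surface of a Grope of height $n+2$ bounded by $K$. His main result~\cite[Theorem 4.5]{Hor11} says that for each $n\geq1$ there are knots in $\G_{n+2}$ of bounded slice genus, with $g_n$ arbitrarily large, and of infinite order in $\G_{n+2}/\F_{n.5}$. We give a short proof of this theorem, in the following slightly sharper form.

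\begin{mainthm}
For each $n\geq1$ there are a constant $C_n$ and knots $K_1,K_2,\ldots\in\G_{n+2}$ of Seifert genus one such that
$$\tfrac12(m-C_n)\leq g_n(K_m)\leq 2^n m.$$
If $m>C_n$, then $K_m$ has slice genus one and has infinite order in $\G_{n+2}/\F_{n.5}$.
\end{mainthm}

The same knots give a refinement that Horn states for $n\geq 2$, referring to his thesis for a long proof~\cite[remark after Corollary 4.6]{Hor11}.

\begin{maincor}
For each $n\geq1$, infinitely many genus one knots in $\G_{n+2}$ have the same $g_i$ for every $i<n$ and have pairwise different $g_n$.
\end{maincor}

Horn's proof rests on three theorems of Cochran and Teichner~\cite[Theorems 3.8, 4.3 and 4.2]{CT07}. The first builds the Gropes, the second finds infection curves that survive in every $(n)$-solution, and the third gives infinite order. Later work offers a more convenient route. Cochran, Harvey and Leidy~\cite{CHL09} used iterated doubling, and followed the infection curves by means of higher-order Blanchfield forms over localized noncommutative group rings. Cha~\cite{Cha14a} and Cha and Kim~\cite{CK24} developed this method for a single curve $\eta$ with $\Bl(\eta,\eta)\neq0$. Gropes for such satellites are obtained by splicing capped Gropes~\cite{Hor10,Cha14b,CK16}, starting from one drawn in a surgery diagram. Cochran, Harvey and Powell~\cite{CHP17} combine the two techniques to estimate their grope metrics. These are the closest earlier arguments. Our examples are of the same kind, and what we offer is a simpler treatment of both halves of the proof.

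For the Gropes, we observe that a Grope of height at least two can be given one more stage whenever its tips do not link its bottom surface (Lemma~\ref{extend}). Doubling arranges this automatically. The proof is the tubing trick by which Cochran, Orr and Teichner construct Gropes of small height~\cite[Theorem 8.13 and Remark 8.14]{COT03}, applied at every stage. It needs no capped Gropes and no diagrams.

For the lower bound, we show that each infection curve survives by computing one intersection number (Proposition~\ref{survive}). This replaces the theorem of~\cite{CHL09} that certain kernels are isotropic for higher-order Blanchfield forms, and is modelled on it. The computation takes place in one fixed $4$-manifold and uses only the classical Blanchfield form. It applies to every summand of a connected sum, so a single inequality (Theorem~\ref{bound}) gives both the genus estimate and the infinite order. Like the earlier proofs, ours uses $L^2$-signatures and the Cheeger--Gromov bound. The general facts that we assume are listed at the end of Section~\ref{defs}.

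The constructions of Section~\ref{examples} are smooth, and the lower bounds of Section~\ref{lower} are topological. The results therefore hold in both categories.

\section{Definitions}\label{defs}

We write $U$ for the unknot, $E_K$ for the exterior of a knot $K$, and $M_K$ for its zero surgery. Manifolds are compact and oriented unless they are covering spaces.

\begin{defn}
A \textbf{grope of height $1$} is a connected surface with one boundary circle, together with a symplectic basis of curves called its \textbf{tips}. A grope of height $h+1$ is made from one of height $h$ by gluing a grope of height $1$, along its boundary, to each tip. The surfaces added last form the top \textbf{stage}, and their tips are the tips of the new grope.

In $D^4$, a surface $S$ glued along a curve $\alpha\subset S_0$ is \textbf{framed} if the normal field of $\alpha$ in $S_0$ extends to a nowhere zero normal field on $S$. In other words, the relative Euler number of $S$ is zero. A \textbf{Grope} is a properly embedded grope in $D^4$ whose surfaces above the first stage are all framed.
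\end{defn}

Equivalently, a Grope $G$ has the standard neighborhood, namely its thickening in $\R^3$ times an interval~\cite[Chapter 2]{FQ90}, \cite[Section 3]{CT07}. In the topological category this is taken as the definition. We use two features of this neighborhood. First, the embedding of $G$ extends to $G\times[-1,1]$, giving parallel copies. Second, the first stage $\Sigma$, with basis $\alpha_j,\beta_j$, has a neighborhood $\Sigma\times D^2$ that meets the higher stages exactly in the annuli $\alpha_j\times[0,1]$ and $\beta_j\times[-1,0]$.

\begin{defn}[\cite{COT03,Hor11}]
The knots bounding Gropes of height $h$ form the subgroup $\G_h$. For $K\in\G_{n+2}$, the number $g_n(K)$ is the least first stage genus of a Grope of height $n+2$ bounded by $K$. Thus $g_{-1}$ is the slice genus, and $g_{-1}\leq g_0\leq\cdots\leq g_n$.
\end{defn}

Let $\pi^{(i)}$ be the derived series of a group $\pi$. In the rational derived series, $\pi_r^{(0)}=\pi$ and $\pi_r^{(i+1)}$ is the kernel of $\pi_r^{(i)}\to H_1(\pi_r^{(i)};\Q)$. We have $\pi^{(i)}\subset\pi_r^{(i)}$, and $\pi/\pi_r^{(i)}$ is poly-torsion-free-abelian (PTFA).

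\begin{defn}[\cite{COT03}]
An \textbf{$(n)$-solution} for $K$ is a connected spin $4$-manifold $W$ with $\del W=M_K$ such that $H_1(M_K)\to H_1(W)$ is an isomorphism, together with closed connected embedded surfaces $L_1,D_1,\ldots,L_k,D_k$ such that
\begin{enumerate}
\item they have trivial normal bundles and represent a basis of $H_2(W)$;
\item they are disjoint, except that $L_j$ meets $D_j$ transversely in one point;
\item their fundamental groups map into $\pi_1(W)^{(n)}$.
\end{enumerate}
Let $r(W)$ be the number of $j$ for which $\pi_1(L_j)$ does not map into $\pi_1(W)^{(n+1)}$. If $r(W)=0$, then $W$ is an \textbf{$(n.5)$-solution}. The knots with an $(h)$-solution form the subgroup $\F_h$.
\end{defn}

Note that an $(n)$-solution has signature $\sigma(W)=0$. As usual, $\G_{n+2}/\F_{n.5}$ means $\G_{n+2}/(\G_{n+2}\cap\F_{n.5})$.

We will use the following standard facts. In them, $\Gamma$ is a PTFA group.

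\smallskip\noindent\textbf{(A) Ranks.}
The ring $\Q\Gamma$ is an Ore domain, and its skew field of fractions $\K$ is flat over it~\cite[Proposition 2.5]{COT03}. A map of free $\Q\Gamma$-modules is injective if it becomes injective after augmentation to $\Q$~\cite{Str74}. Apply this to a maximal set of rows of a matrix that are independent after augmentation. It follows that the rank of the matrix over $\K$ is at least the rank of its augmentation. So for a pair $(X,A)$ of finite homotopy type and any map $\pi_1(X)\to\Gamma$,
\begin{equation}\label{rank}
\dim_\K H_i(X,A;\K)\leq\dim_\Q H_i(X,A;\Q).
\end{equation}
A circle mapping to $\gamma\neq1$ in $\Gamma$ has no $\K$-homology, since $\gamma-1$ is invertible in $\K$.

\smallskip\noindent\textbf{(B) Signatures.}
The $L^2$-signature is a real-valued homomorphism on the Witt group of nonsingular hermitian forms over $\K$. Its absolute value is at most the dimension of the form. Given a $4$-manifold $X$ and $\phi:\pi_1(X)\to\Gamma$, let $\sigma^{(2)}(X,\phi)$ be the $L^2$-signature of the intersection form on $H_2(X;\K)$. The von Neumann $\rho$-invariants of the components of $\del X$ add up to $\sigma^{(2)}(X,\phi)-\sigma(X)$. See~\cite[Section 5]{COT03} and~\cite[Section 2]{COT04}.

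\smallskip\noindent\textbf{(C) Cyclic coefficients.}
If $\phi:\pi_1(M_J)\to\Gamma$ has infinite cyclic image, then $\rho(M_J,\phi)$ equals $\rho_0(J)$, the average over the unit circle of the Levine--Tristram signatures of $J$~\cite[(2.3) and Proposition 5.1]{COT04}.

\smallskip\noindent\textbf{(D) The Cheeger--Gromov bound.}
For a fixed closed $3$-manifold $M$, the numbers $|\rho(M,\phi)|$ are bounded independently of $\phi$ and its target~\cite{CG85}.

\smallskip\noindent\textbf{(E) The Blanchfield form.}
The rational Alexander module of a knot carries a nonsingular form $\Bl$ with values in $\Q(t)/\Q[t^{\pm1}]$~\cite{Bla57}. Let $\wt\eta$ be a lift of a null-homologous curve $\eta$ to the infinite cyclic cover of the exterior, and let $\wt\eta'$ be a parallel copy. If $\Delta$ is the Alexander polynomial and $w$ is a rational $2$-chain with $\del w=\Delta(t)\wt\eta$, then
$$\Bl(\eta,\eta)=\frac{w\cdot\wt\eta'}{\Delta(t)},$$
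where the dot denotes the equivariant intersection number.

\section{Examples in the smooth category}\label{examples}

Fix a disc with two unknotted bands in $S^3$ whose Seifert matrix is $\left(\begin{smallmatrix}0&1\\2&2\end{smallmatrix}\right)$. Let $\eta$ be a small circle linking the first band. For a knot $J$, tie the first band into $J$, keeping its framing zero. Call the resulting surface $F_J$ and its boundary $P(J)$.

The Seifert matrix of $F_J$ does not depend on $J$, and the core of its first band has knot type $J$. The knot $P(J)$ is a satellite of $J$. Its exterior contains $E_J$, and the meridian of $J$ is parallel to $\eta$. In particular this meridian is null-homologous in $E_{P(J)}$.

\begin{lem}\label{blanch}
For every $J$, the knot $P(J)$ has $\Bl(\eta,\eta)\neq0$.
\end{lem}
\begin{proof}
The rational Alexander module is generated by lifts $x,y$ of the linking circles of the two bands, where $x$ covers $\eta$. For a suitable choice of $t$ the relations are
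$$(t-2)y=0,\qquad(2t-1)x+2(t-1)y=0.$$
The module is nonzero, and $2y=(1-2t)x$, so $x$ generates it. As $\Bl$ is nonsingular, $\Bl(x,x)\neq0$.
\end{proof}

All of our Gropes come from the next lemma. Case (a) is due to Cochran, Orr and Teichner~\cite[Remark 8.14]{COT03}.

\begin{lem}\label{extend}
Let $G$ be a Grope of height $h$ with first stage $\Sigma$. Suppose that either
\begin{enumerate}
\item[(a)] $h=1$, and $\Sigma$ is a pushed-in Seifert surface on which every tip has even self-linking number; or
\item[(b)] $h\geq2$, and every tip is null-homologous in $D^4-\Sigma$.
\end{enumerate}
Then $G$ extends to a Grope of height $h+1$.
\end{lem}
\begin{proof}
We first attach to each tip a framed immersed surface whose interior misses $\Sigma$. Push dual tips off the top stage in opposite normal directions. In case (a), keep $\Sigma$ in a collar of $S^3$ and let the push-offs bound immersed discs in the ball inside the collar. Their relative Euler numbers agree modulo $2$ with the self-linking numbers, so they can be made zero by adding kinks, each of which changes the Euler number by $\pm2$. In case (b), the push-offs bound immersed oriented surfaces in $D^4-\Sigma$. We correct their framings by boundary twists~\cite[Section 1.3]{FQ90}. Each twist changes the Euler number by $\pm1$ and adds an intersection with the top stage of $G$, which is not $\Sigma$.

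Call the attached surfaces \emph{new}. In general position there are finitely many double points. Each is a transverse intersection $p$ of a new surface $S'$ with a surface $S\neq\Sigma$. Here $S$ may be old or new, and may equal $S'$. We show how to remove $p$ without creating other double points.

The surface $S$ is attached along a basis curve $\alpha$ of some surface $S_0$. On $S_0$, take a parallel copy of the curve dual to $\alpha$ that avoids all double points. Let $T$ be the normal circle bundle of $S_0$ over this copy, of very small radius. Then $T$ is an embedded torus with trivial normal bundle. It meets the whole complex in a single point $q$, which lies on $S$.

The complement of a symplectic basis in a connected surface is connected. So we may join $p$ to $q$ by an arc in $S$ that avoids the other double points and all attaching curves. Delete a small disc from $S'$ at $p$ and one from $T$ at $q$. Join the two holes by the normal circle bundle of $S$ over the arc. With $T$ suitably oriented, this replaces $S'$ by the oriented surface $S'\#T$. It is still framed, because normal Euler numbers add. The point $p$ is gone, no double point has been created, and $G$ is unchanged. After finitely many such moves the complex is embedded.
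\end{proof}

\begin{prop}\label{double}
If $J$ bounds a Grope of height $h\geq2$ with first stage genus $g$, then $P(J)$ bounds a Grope of height $h+1$ with first stage genus $2g$.
\end{prop}
\begin{proof}
Let $G$ be the given Grope, with first stage $\Sigma$. The product $G\times[-1,1]$ meets $S^3$ in the zero-framed annulus $J\times[-1,1]$. We may take this annulus to be a neighborhood in $F_J$ of the core of the first band. Put
$$\Sigma'=\big(F_J-J\times(-1,1)\big)\cup\big(\Sigma\times\{\pm1\}\big),$$
and push its interior into $D^4$. This is a pair of pants with two copies of $\Sigma$ attached, so it has genus $2g$ and boundary $P(J)$. With the higher stages of $G\times\{\pm1\}$, it forms a Grope of height $h$.

Since $h\geq2$, each tip of this Grope misses the $3$-manifold $\Sigma\times[-1,1]$, which is a homology between $\Sigma'$ and $F_J$. The tip does not link $F_J\subset S^3$, so it does not link $\Sigma'$. The linking number detects $H_1(D^4-\Sigma')\cong\Z$, so Lemma~\ref{extend}(b) applies.
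\end{proof}

Let $J_1$ be a genus one knot with Seifert matrix $\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$, and let $J_m$ be the connected sum of $m$ copies of $J_1$. The Levine--Tristram form of $J_1$ at $\omega\neq1$ has diagonal entries $2|1-\omega|^2$ and determinant $4|1-\omega|^4-|1-\omega|^2$. Its signature is $2$ where $|1-\omega|>\frac12$, which is more than half of the circle, and is $0$ where $|1-\omega|<\frac12$. Hence
\begin{equation}\label{rhoJ}
\rho_0(J_m)=m\,\rho_0(J_1)\geq m.
\end{equation}

\begin{cor}\label{upper}
For $n\geq1$, the genus one knot $P^n(J_m)$ lies in $\G_{n+2}$. It has $g_n\leq2^nm$ and $g_{n-1}\leq2^{n-1}$.
\end{cor}
\begin{proof}
By Lemma~\ref{extend}(a), $J_m$ bounds a Grope of height $2$ with first stage genus $m$. Now apply Proposition~\ref{double} $n$ times. Lemma~\ref{extend}(a) also shows that $P(J_m)$ bounds a Grope of height $2$ with first stage genus $1$. To this Grope, apply Proposition~\ref{double} $n-1$ times.
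\end{proof}

\section{Lower bounds from signatures}\label{lower}

We begin with three standard lemmas, with proofs. The first is a quantitative form of~\cite[Theorem 8.11]{COT03}; compare~\cite{Cha08,CHP17}.

\begin{lem}\label{solution}
Let $n\geq0$ and $K\in\G_{n+2}$. Then $K$ has an $(n)$-solution $W$ with $r(W)\leq g_n(K)$.
\end{lem}
\begin{proof}
Take a Grope of height $n+2$ whose first stage $\Sigma$ has genus $g=g_n(K)$. Let $X$ be the exterior of $\Sigma\times D^2$ in $D^4$. Let $A_j$ and $B_j$ be the parts in $X$ of the second stage surfaces, bounded by $\alpha_j\times\{1\}$ and $\beta_j\times\{-1\}$. Choose a handlebody $H$ with $\del H=\Sigma\cup D^2$ in which the $\alpha_j$ bound disjoint discs, and set
$$W=X\cup_{\Sigma\times S^1}(H\times S^1).$$
Then $\del W=M_K$. The map $H_1(\Sigma\times S^1)\to H_1(H\times S^1)$ is onto, and its kernel is spanned by the curves $\alpha_j\times\{1\}$, which bound in $X$. So $H_1(W)\cong H_1(X)\cong\Z$, generated by a meridian. By duality $H_3(W)=0$ and $H_2(W)$ is free. Its rank is $\chi(W)=\chi(X)=2g$.

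Let $L_j$ be $A_j$ capped off by the disc for $\alpha_j$ in $H\times\{1\}$. To form $D_j$, delete from the torus $\beta_j\times S^1$ a thin annulus around $\beta_j\times\{-1\}$, and glue in two parallel copies of $B_j$. The only intersections among these surfaces are the points $(\alpha_j\cap\beta_j)\times\{1\}$, where $L_j$ crosses $D_j$. The surface $L_j$ has a disjoint parallel copy, and $D_j$ is homologous to $\beta_j\times S^1$, so all self-intersection numbers vanish. Thus the $2g$ surfaces have trivial normal bundles and a unimodular intersection matrix, and they form a basis of $H_2(W)$. The form is even and $H_1(W)$ is torsion-free, so $W$ is spin.

The fundamental groups of $L_j$ and $D_j$ are normally generated by copies of the basis curves of $A_j$ and $B_j$. These curves bound gropes of height $n$ in $X$, so they lie in $\pi_1(W)^{(n)}$. Hence $W$ is an $(n)$-solution, and $r(W)\leq g$.
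\end{proof}

The second lemma is~\cite[Theorem 4.2]{COT03} with an error term.

\begin{lem}\label{signature}
Let $W$ be an $(n)$-solution, and let $\Gamma$ be PTFA with $\Gamma^{(n+1)}=1$. If $\phi:\pi_1(W)\to\Gamma$ is nontrivial on a meridian $\mu$, then the form on $H_2(W;\K)$ is nonsingular and $|\sigma^{(2)}(W,\phi)|\leq2r(W)$.
\end{lem}
\begin{proof}
Write $M=\del W$, $r=r(W)$ and $2k=\dim H_2(W;\Q)$. Since $H_1(M,\mu;\Q)=0$ and $\mu$ has no $\K$-homology, \eqref{rank} gives $H_1(M;\K)=0$. By duality $H_2(M;\K)=0$. So the form on $H_2(W;\K)$ is nonsingular. By~\eqref{rank}, its dimension is at most $2k$.

Let $\Lambda$ be the union of the $k-r$ surfaces $L_j$ whose fundamental groups map into $\pi_1(W)^{(n+1)}$. They lift to the $\Gamma$-cover, so $H_2(\Lambda;\K)\cong\K^{k-r}$. They are independent in $H_2(W;\Q)$, and $H_3(W;\Q)\cong H^1(W,M;\Q)=0$, so $H_3(W,\Lambda;\Q)=0$. By~\eqref{rank}, $H_3(W,\Lambda;\K)=0$, and therefore $H_2(\Lambda;\K)$ injects into $H_2(W;\K)$. The form vanishes on its image, because $\Lambda$ can be pushed off itself. We may thus split off a hyperbolic summand of dimension $2(k-r)$. What remains has dimension at most $2r$, and (B) gives the bound.
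\end{proof}

The third lemma describes the usual cobordism associated with a satellite~\cite{COT04,CHL09}, turned upside down. Suppose that a $4$-manifold $X$ has a boundary component $M_{Q(J)}$, where $Q(J)$ is any satellite of $J$. Attach $S^1\times D^2\times[-1,1]$ to $X$ along a bicollar of the torus $\del E_J\subset M_{Q(J)}$, matching $S^1$ with the meridian $\mu_J$ and $\del D^2$ with the longitude $\lambda_J$. We say that the result $X'$ is obtained by \textbf{splitting off $J$}.

\begin{lem}\label{split}
In $\del X'$, the component $M_{Q(J)}$ is replaced by $M_{Q(U)}\sqcup M_J$. Moreover
$$\pi_1(X')=\pi_1(X)/\langle\!\langle\lambda_J\rangle\!\rangle,\qquad H_1(X')=H_1(X),\qquad\sigma(X')=\sigma(X).$$
If $\phi$ maps $\pi_1(X')$ to a PTFA group and $\phi(\mu_J)\neq1$, then inclusion identifies the intersection forms on $H_2(X;\K)$ and $H_2(X';\K)$.
\end{lem}
\begin{proof}
The boundary is cut along $\del E_J$, and both sides are filled so that $\lambda_J$ bounds a disc. On one side this gives $M_J$. On the other it replaces $E_J$ by $E_U$, giving $M_{Q(U)}$. The fundamental group is given by van Kampen's theorem, and $\lambda_J$ is null-homologous in $E_J$.

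By excision, $H_*(X',X)\cong H_{*-2}(\mu_J)$ with any local coefficients. With coefficients in $\K$ this vanishes. With integer coefficients, $H_2(X',X)$ is generated by the image of a capped Seifert surface in $M_J$. So $H_2(X')$ is spanned by the image of $H_2(X)$ and a class in the boundary, and the signature is unchanged.
\end{proof}

Now fix $n,N\geq1$ and a knot $J$. Let $K=P^n(J)$, and let $W$ be any $(n)$-solution for the connected sum $\#_NK$. A connected sum is a satellite of either summand, and the meridian of the summand is a meridian of the sum. So splitting off $K$ from $W$ a total of $N-1$ times yields a $4$-manifold $Y$ whose boundary is $N$ copies of $M_K$. The meridian of each copy generates $H_1(Y)\cong\Z$.

Put $\pi=\pi_1(Y)$. For $i\geq0$ the meridians are nontrivial in $\pi/\pi_r^{(i+1)}$. By Lemma~\ref{split}, with coefficients in the skew field of this group,
\begin{equation}\label{same}
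H_2(W;\K)\cong H_2(Y;\K).
\end{equation}
Each component of $\del Y$ contains nested knot exteriors
$$E_0\supset E_1\supset\cdots\supset E_n=E_J,$$
where $E_i$ is the exterior of $P^{n-i}(J)$. Let $\mu_i$ be the meridian of $E_i$. The next proposition is the heart of the proof.

\begin{prop}\label{survive}
In every component of $\del Y$ and for $0\leq i\leq n$, the group $\pi_1(E_i)$ maps into $\pi^{(i)}$, and $\mu_i\notin\pi_r^{(i+1)}$.
\end{prop}
\begin{proof}
The group $\pi_1(E_{i+1})$ is normally generated by $\mu_{i+1}$, which is null-homologous in $E_i$. So it maps into $\pi_1(E_i)^{(1)}$, and the first claim follows.

We prove the second claim by induction. It holds for $i=0$ because $\mu_0$ generates $H_1(Y)$. Assume it for some $i<n$. Let $\Gamma=\pi/\pi_r^{(i+1)}$, and let $\wt Y$ be the $\Gamma$-cover of $Y$. For chains in $\wt Y$, write $x\cdot y\in\Q\Gamma$ for the equivariant intersection number, taken to be linear in $x$.

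By the first claim, $\pi_1(E_i)\to\Gamma$ kills commutators. Its image is therefore generated by the image $t$ of $\mu_i$, which is nontrivial by induction and so has infinite order. Hence each component of the preimage of $E_i$ in $\wt Y$ is the ordinary infinite cyclic cover of $E_i$. Take the component with stabilizer $\langle t\rangle$. In it, choose $\wt\eta$, $\wt\eta'$ and $w$ as in (E) for the curve $\eta=\mu_{i+1}$. Thus $\del w=\Delta(t)\wt\eta$ and $w\cdot\wt\eta'\in\Q[t^{\pm1}]$.

Suppose that $\mu_{i+1}\in\pi_r^{(i+2)}$. Since $\pi_1(\wt Y)=\pi_r^{(i+1)}$, this says that $\wt\eta$ is zero in $H_1(\wt Y;\Q)$. Choose rational $2$-chains $u,v$ in $\wt Y$ with $\del u=\wt\eta$ and $\del v=\wt\eta'$.

Because $i+1\leq n$, the $2k$ surfaces $L_j,D_j$ of $W$ lift to $\wt Y$. The intersection matrix of suitable lifts is a sum of blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We may therefore add a $\Q\Gamma$-combination of the lifts to $v$ so that every lift has zero intersection with $v$. The same matrix shows that the lifts are independent in $H_2(Y;\K)$. This space has dimension at most $2k$ by~\eqref{same} and~\eqref{rank}, so they span it. Since $\Q\Gamma\subset\K$, it follows that $z\cdot v=0$ for \emph{every} $2$-cycle $z$ in $\wt Y$.

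Apply this to the cycle $z=\Delta(t)u-w$. The chain $w$ lies in $\del\wt Y$, so its intersection with $v$ is, up to sign, its intersection with $\del v$ computed in $\del\wt Y$. We obtain
$$w\cdot\wt\eta'=\pm\Delta(t)\,(u\cdot v)\quad\text{in }\Q\Gamma.$$
Keep only the terms whose group elements lie in $\langle t\rangle$. This shows that $\Delta(t)$ divides $w\cdot\wt\eta'$ in $\Q[t^{\pm1}]$. By (E), $\Bl(\eta,\eta)=0$ for the knot $P^{n-i}(J)$, contradicting Lemma~\ref{blanch}.
\end{proof}

Let $R=P^n(U)$. By (D) there is a constant $C_n$, depending only on $n$, with $|\rho(M_R,\phi)|\leq C_n$ for all $\phi$.

\begin{thm}\label{bound}
For every knot $J$ and every $N\geq1$, each $(n)$-solution $W$ for $\#_NP^n(J)$ satisfies
$$2\,r(W)\geq N\big(|\rho_0(J)|-C_n\big).$$
\end{thm}
\begin{proof}
Form $Y$ as above, and let $\phi:\pi\to\Gamma=\pi/\pi_r^{(n+1)}$ be the projection. By Proposition~\ref{survive}, on each of the $N$ copies of $E_J$ in $\del Y$ the map $\phi$ kills commutators and does not kill the meridian. So it has infinite cyclic image there, and it kills the longitude.

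Split off $J$ from every component of $\del Y$ to obtain $Z$. By Lemma~\ref{split}, $\phi$ extends over $Z$, and $\del Z$ consists of $N$ copies of $M_J$ and $N$ copies of $M_R$. The same lemma and~\eqref{same} give
$$\sigma(Z)=\sigma(W)=0,\qquad\sigma^{(2)}(Z,\phi)=\sigma^{(2)}(W,\phi).$$
By (C), each copy of $M_J$ has $\rho$-invariant $\rho_0(J)$. Let $\phi_1,\ldots,\phi_N$ be the restrictions of $\phi$ to the copies of $M_R$. Then (B) gives
$$N\rho_0(J)+\sum_{j=1}^N\rho(M_R,\phi_j)=\sigma^{(2)}(W,\phi).$$
The sum over $j$ has absolute value at most $NC_n$. By Lemma~\ref{signature}, the right side has absolute value at most $2r(W)$.
\end{proof}

\begin{thm}\label{main}
For each $n\geq1$ there are a constant $C_n$ and knots $K_1,K_2,\ldots\in\G_{n+2}$ of Seifert genus one such that
$$\tfrac12(m-C_n)\leq g_n(K_m)\leq 2^n m.$$
If $m>C_n$, then $K_m$ has slice genus one and has infinite order in $\G_{n+2}/\F_{n.5}$.
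\end{thm}
\begin{proof}
Take $K_m=P^n(J_m)$. Corollary~\ref{upper} shows that $K_m\in\G_{n+2}$ and gives the upper bound. By Theorem~\ref{bound} and~\eqref{rhoJ}, every $(n)$-solution $W$ for $\#_NK_m$ has
$$2\,r(W)\geq N(m-C_n).$$
Taking $N=1$ and the solution of Lemma~\ref{solution} gives the lower bound. If $m>C_n$, then $r(W)>0$ for every $N$ and every $W$, so no $\#_NK_m$ lies in $\F_{n.5}$. In particular $K_m$ is not slice, and its slice genus is one.
\end{proof}

\section{Applications to the Grope filtration}

The knots $K_m$ also separate $g_n$ from all the genera of lower order.

\begin{cor}\label{lowerorder}
For each $n\geq1$, infinitely many genus one knots in $\G_{n+2}$ have the same $g_i$ for every $i<n$ and have pairwise different $g_n$.
\end{cor}
\begin{proof}
By Corollary~\ref{upper}, $g_i(K_m)\leq g_{n-1}(K_m)\leq2^{n-1}$ for $-1\leq i<n$. So the vector $\big(g_{-1}(K_m),\ldots,g_{n-1}(K_m)\big)$ is constant on an infinite set of $m$. By Theorem~\ref{main}, $g_n(K_m)$ is unbounded on that set.
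\end{proof}

Horn~\cite[Section 5]{Hor11} refines the Grope filtration by the nested sets
$$B_n^s=\{K\in\G_{n+2}:g_n(K)\leq s\},$$
and shows that some of the inclusions $B_n^s\subset B_{n-1}^s$ are proper. For large $m$, the knot $K_m$ lies in $B_{n-1}^s\cap\G_{n+2}$ but not in $B_n^s$, provided that $s\geq2^{n-1}$. So the inclusion is proper for all $n\geq1$ and all $s\geq2^{n-1}$, even within $\G_{n+2}$.

\begin{thebibliography}{Cha14b}

\bibitem[Bla57]{Bla57} R.~C. Blanchfield, \emph{Intersection theory of manifolds with operators with applications to knot theory}, Ann. of Math. \textbf{65} (1957), 340--356.

\bibitem[Cha08]{Cha08} J.~C. Cha, \emph{Topological minimal genus and $L^2$-signatures}, Algebr. Geom. Topol. \textbf{8} (2008), 885--909.

\bibitem[Cha14a]{Cha14a} J.~C. Cha, \emph{Amenable $L^2$-theoretic methods and knot concordance}, Int. Math. Res. Not. (2014); arXiv:1010.1058.

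\bibitem[Cha14b]{Cha14b} J.~C. Cha, \emph{Symmetric Whitney tower cobordism for bordered $3$-manifolds and links}, Trans. Amer. Math. Soc. \textbf{366} (2014); arXiv:1204.4968.

\bibitem[CK16]{CK16} J.~C. Cha and T.~Kim, \emph{Unknotted gropes, Whitney towers, and doubly slicing knots}, arXiv:1612.02226.

\bibitem[CK24]{CK24} J.~C. Cha and T.~Kim, \emph{Iterated satellite operators on the knot concordance group}, arXiv:2402.04629.

\bibitem[CG85]{CG85} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

\bibitem[CHL09]{CHL09} T.~D. Cochran, S.~Harvey and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

\bibitem[CHP17]{CHP17} T.~D. Cochran, S.~Harvey and M.~Powell, \emph{Grope metrics on the knot concordance set}, J. Topol. \textbf{10} (2017); arXiv:1512.06897.

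\bibitem[COT03]{COT03} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. \textbf{157} (2003), 433--519.

\bibitem[COT04]{COT04} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

\bibitem[CT07]{CT07} T.~D. Cochran and P.~Teichner, \emph{Knot concordance and von Neumann $\rho$-invariants}, Duke Math. J. \textbf{137} (2007), 337--379.

\bibitem[FQ90]{FQ90} M.~H. Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[Hor10]{Hor10} P.~D. Horn, \emph{The non-triviality of the Grope filtrations of the knot and link concordance groups}, Comment. Math. Helv. \textbf{85} (2010); arXiv:0804.2661.

\bibitem[Hor11]{Hor11} P.~D. Horn, \emph{Higher-order analogues of the slice genus of a knot}, Int. Math. Res. Not. (2011); arXiv:0807.0434.

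\bibitem[Str74]{Str74} R.~Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

\end{thebibliography}

\end{document}
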